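\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\val}{val}
\newcommand{\vM}{V_{\mathrm{Max}}}
\newcommand{\vm}{V_{\mathrm{Min}}}
\newcommand{\vr}{V_{\mathrm{R}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pr}[3]{\PP^{#1,#2}_{#3}}

\begin{document}

\title[Optimal strategies in stochastic tail games]
{A Short Proof that Optimal Strategies Exist\\
in Perfect-Information Stochastic Tail Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gimbert and Horn: in a finite
perfect-information stochastic game with a tail winning condition, each player
has an optimal strategy. The main step bounds the loss of a reset strategy in
terms of itself, so that the resets never have to be counted.
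\end{abstract}

\maketitle

\section*{Introduction}

We give a new proof of the theorem of Gimbert and Horn~\cite{GH08} that both
players can play optimally in a finite perfect-information stochastic game with
a tail winning condition.

The strategy is essentially theirs: follow an $\epsilon$-optimal strategy, and
reset its memory whenever what it guarantees falls more than $2\epsilon$ below
the value. The simplification is in the analysis. Before it can conclude with
L\'evy's law, the proof in~\cite{GH08} removes the players' value-changing edges
one at a time, bounds the probability of a reset by optional stopping, and shows
that almost surely there are finitely many resets. We need none of these three
steps. Instead we observe that the largest amount $e$ by which the reset
strategy falls short of the value of an initial vertex satisfies
\[
e\le\epsilon+\max\{0,\,e-2\epsilon\},
\]
which forces $e\le\epsilon$.

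There are two other routes to the theorem. The algorithmic
one~\cite{Hor08,GH10} reduces the computation of values to almost-sure winning,
using orderings of the random vertices. The other goes through
$\epsilon$-subgame-perfect strategies, whose existence is
known~\cite{MY15,FHMP21,GK23,FS23} and contains most of the difficulty.
Gimbert and Kelmendi~\cite{GK23} obtain these strategies by passing to
value-preserving moves and proving with martingales that the resets stop.
Flesch and Solan~\cite{FS23} obtain them from a strengthened form of the
construction in Martin's determinacy proof. We follow this second route, but
prove what we need from the definitions, by the inequality above. To our
knowledge this argument is new. The other ideas are credited where they are
used.

\section{Perfect-Information Stochastic Games}

This section recalls the model of~\cite{GH08} and fixes notation.

\subsection{Games, plays and strategies}

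A game consists of a finite graph $(V,E)$, a partition of $V$ into $\vM$, $\vm$
and $\vr$, a probability distribution $p(\cdot|v)$ on $V$ for each $v\in\vr$,
and a Borel set $W\subseteq V^\omega$, the \emph{winning condition}. The
\emph{successors} of $v$ are the vertices $w$ with $(v,w)\in E$ if
$v\notin\vr$, and those with $p(w|v)>0$ if $v\in\vr$. Every vertex has a
successor.

A \emph{play} is an infinite sequence of vertices, each followed by one of its
successors. Max wins the plays in $W$ and Min wins the others. The nonempty
finite prefixes of plays are the \emph{finite plays}. A finite play counts as a
prefix and as an extension of itself. A \emph{strategy} $\sigma$ of Max assigns
to each finite play ending in $\vM$ a successor of its last vertex. A strategy
$\tau$ of Min does the same for $\vm$.

Let $\pr{\sigma}{\tau}{h}$ be the law of the play $V_0V_1\cdots$ that begins
with the finite play $h$ and then proceeds according to $\sigma$, $\tau$ and
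$p$. We do not require $h$ to be consistent with $\sigma$ or $\tau$. A finite
play $b$ also denotes the event that the play begins with $b$. Conditioning
$\pr{\sigma}{\tau}{h}$ on an extension $b$ of $h$ of positive probability gives
$\pr{\sigma}{\tau}{b}$.

A \emph{stopping set after $h$} is a set $B$ of finite plays extending $h$, none
of which is a prefix of another. If $N_B$ is the event that the play has no
prefix in $B$, the law of total probability reads
\begin{equation}\label{eq:total}
\pr{\sigma}{\tau}{h}(W)=\pr{\sigma}{\tau}{h}(W\cap N_B)
+\sum_{b\in B}\pr{\sigma}{\tau}{h}(b)\,\pr{\sigma}{\tau}{b}(W).
\end{equation}
The numbers $\pr{\sigma}{\tau}{h}(W\cap N_B)$ and $\pr{\sigma}{\tau}{h}(b)$ are
determined by the law of the play stopped when it reaches $B$. So they depend
only on the moves that $\sigma$ and $\tau$ prescribe \emph{before $B$}, that is,
at the extensions of $h$ with no prefix in $B$.

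\subsection{Values}

Following~\cite{GH08}, we call
\[
q_\sigma(h)=\inf_\tau\pr{\sigma}{\tau}{h}(W)
\]
the \emph{quality} of $\sigma$ after $h$. By Martin's
theorem~\cite{Mar98,MS98}, in the form used in~\cite{GH08}, every vertex $v$
satisfies
\[
\sup_\sigma\inf_\tau\pr{\sigma}{\tau}{v}(W)
=\inf_\tau\sup_\sigma\pr{\sigma}{\tau}{v}(W).
\]
This number is the \emph{value} $\val(v)$. The equality serves only to speak of
a single value: our proof that the outer supremum and the outer infimum are
attained does not depend on it. For a finite play $h$ ending in $v$ we put
$\val(h)=\val(v)$.

\subsection{Optimal and subgame-perfect strategies}

\begin{defi}
$W$ is a \emph{tail winning condition} if deleting a finite prefix of a play
never changes its winner.
\end{defi}

From now on $W$ is a tail winning condition. For $h$ ending in $v$, let
$\sigma[h]$ be the strategy from $v$ given by
$\sigma[h](vw_1\cdots w_j)=\sigma(hw_1\cdots w_j)$, and define $\tau[h]$
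likewise. The tail property gives
$\pr{\sigma}{\tau}{h}(W)=\pr{\sigma[h]}{\tau[h]}{v}(W)$. Every strategy of Min
from $v$ has the form $\tau[h]$, so
\begin{equation}\label{eq:shift}
q_\sigma(h)=q_{\sigma[h]}(v)\le\val(h).
\end{equation}

The \emph{loss} of $\sigma$ after $h$ is
\[
\ell_\sigma(h)=\val(h)-q_\sigma(h)\in[0,1].
\]
The strategy $\sigma$ is \emph{$\epsilon$-optimal} if
$\ell_\sigma(v)\le\epsilon$ for all vertices $v$, and
\emph{$\epsilon$-subgame-perfect} if $\ell_\sigma(h)\le\epsilon$ for all finite
plays $h$. \emph{Optimal} means $0$-optimal. The definitions for Min are
symmetric. Since a strategy can be chosen separately for each initial vertex,
$\epsilon$-optimal strategies exist for every $\epsilon>0$.

\section{Existence of optimal strategies}

We now prove the theorem of~\cite{GH08}, in a slightly stronger form.

\begin{thm}\label{thm:main}
In a finite perfect-information stochastic game with a tail winning condition,
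each player has an optimal strategy, and even a $0$-subgame-perfect one.
\end{thm}

After a basic inequality on qualities, we make the loss uniformly small, and
then show that a uniformly small loss is zero.

\subsection{Quality and stopping sets}

The first lemma is the usual dynamic programming inequality. It says that Min
may wait until a stopping set is reached and only then start to respond well.

\begin{lem}\label{lem:stop}
For all strategies $\sigma,\tau$, every finite play $h$ and every stopping set
$B$ after $h$,
\[
q_\sigma(h)\le\pr{\sigma}{\tau}{h}(W\cap N_B)
+\sum_{b\in B}\pr{\sigma}{\tau}{h}(b)\,q_\sigma(b).
\]
\end{lem}

\begin{proof}
Let $\eta>0$. For each $b\in B$ choose $\tau_b$ with
$\pr{\sigma}{\tau_b}{b}(W)\le q_\sigma(b)+\eta$. Let $\tau'$ agree with $\tau_b$
on the extensions of each $b\in B$, and with $\tau$ elsewhere.
By~\eqref{eq:total}, $\pr{\sigma}{\tau'}{h}(W)$ is at most the right-hand side
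plus $\eta$. It is also at least $q_\sigma(h)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The reset strategy}

The following construction comes from~\cite{GH08}, where a similar one is
attributed to Chatterjee~\cite{Cha07}. See also~\cite{KMSW17,GK23}.

Let $\epsilon>0$ and let $\sigma$ be $\epsilon$-optimal. A finite play $h$ is a
\emph{deviation} if $\ell_\sigma(h)>2\epsilon$, and is \emph{clean} if none of
its prefixes is a deviation. Single vertices are clean. The \emph{reset
strategy} $\sigma'$ is given by
\[
\sigma'(v_0\cdots v_n)=
\begin{cases}
\sigma(v_0\cdots v_n)&\text{if $v_0\cdots v_n$ is clean,}\\
\sigma'(v_k\cdots v_n)&\text{otherwise,}
\end{cases}
\]
where $k$ is the least index such that $v_0\cdots v_k$ is a deviation. As
$k\ge1$, this is a definition by induction on the length.

The statement of the next lemma is known, see~\cite[Section~4]{GK23}. Its proof
is where we depart from earlier work.

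\begin{lem}\label{lem:reset}
The reset strategy $\sigma'$ is $2\epsilon$-subgame-perfect.
\end{lem}

\begin{proof}
If a finite play $v_0\cdots v_n$ is not clean, all its extensions have the same
first deviation $v_0\cdots v_k$. Hence
$\sigma'[v_0\cdots v_n]=\sigma'[v_k\cdots v_n]$, and~\eqref{eq:shift} gives
\begin{equation}\label{eq:forget}
\ell_{\sigma'}(v_0\cdots v_n)=\ell_{\sigma'}(v_k\cdots v_n).
\end{equation}
By induction on the length, it is therefore enough to bound the loss of
$\sigma'$ after clean plays. Put
\[
e=\max_{v\in V}\ell_{\sigma'}(v)
\qquad\text{and}\qquad
c=\max\{0,\,e-2\epsilon\}.
\]
We claim that
\begin{equation}\label{eq:key}
\ell_{\sigma'}(h)\le\ell_\sigma(h)+c\qquad\text{for every clean $h$.}
\end{equation}

Let $B$ be the set of deviations that extend $h$ and whose proper prefixes are
clean. It is a stopping set after $h$, and $\sigma'$ agrees with $\sigma$ before
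$B$. For $b\in B$, equation~\eqref{eq:forget} with $k=n$ gives
\[
\ell_{\sigma'}(b)\le e\le2\epsilon+c\le\ell_\sigma(b)+c,
\]
that is, $q_{\sigma'}(b)\ge q_\sigma(b)-c$. So for every $\tau$,
by~\eqref{eq:total} and Lemma~\ref{lem:stop},
\[
\pr{\sigma'}{\tau}{h}(W)
\ge\pr{\sigma}{\tau}{h}(W\cap N_B)
+\sum_{b\in B}\pr{\sigma}{\tau}{h}(b)\,\bigl(q_\sigma(b)-c\bigr)
\ge q_\sigma(h)-c.
\]
Taking the infimum over $\tau$ proves~\eqref{eq:key}.

Applied to single vertices, \eqref{eq:key} yields $e\le\epsilon+c$. If $c$ were
positive, this would read $e\le e-\epsilon$. Hence $c=0$, and~\eqref{eq:key}
gives $\ell_{\sigma'}(h)\le\ell_\sigma(h)\le2\epsilon$ for every clean $h$.
\end{proof}

\subsection{From small loss to no loss}

This step adapts the closing argument of~\cite{GH08}. Its two halves correspond
to the thrifty and equalizing strategies of Dubins and Savage~\cite{DS65}, and
to the two conditions that characterize subgame optimality in~\cite{BBL23}. It
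uses L\'evy's zero--one law~\cite{Dur19}: under any probability measure $\PP$ on
$V^\omega$, the sequence $\PP(W\mid V_0,\ldots,V_n)$ converges almost surely to
the indicator function of $W$.

Let $m\in(0,1]$ be the least distance between two distinct elements of the
finite set
\[
D=\{0,1\}\cup\{\val(v): v\in V\}\cup
\Bigl\{\sum_{w}p(w|v)\val(w): v\in\vr\Bigr\}.
\]

\begin{lem}\label{lem:round}
Every $\frac m2$-subgame-perfect strategy $\sigma$ is $0$-subgame-perfect.
\end{lem}

\begin{proof}
Fix $\tau$. For any finite play $h$, apply Lemma~\ref{lem:stop} to the set $B$
of one-step extensions $hw$ of $h$, for which $N_B$ has probability $0$.
Together with~\eqref{eq:shift}, this gives
\[
\val(h)-\tfrac m2\le q_\sigma(h)\le\sum_w\pr{\sigma}{\tau}{h}(hw)\val(w).
\]
The vertex after $h$ is either fixed by a strategy or drawn according to $p$, so
the sum belongs to $D$. So does $\val(h)$, and the choice of $m$ forces
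\begin{equation}\label{eq:thrifty}
\val(h)\le\sum_w\pr{\sigma}{\tau}{h}(hw)\val(w).
\end{equation}

Now fix a finite play $g=v_0\cdots v_k$. Write $\PP=\pr{\sigma}{\tau}{g}$, let
$\EE$ be the corresponding expectation, and let $n\ge k$. By~\eqref{eq:thrifty}
and induction on $n$, we have $\val(g)\le\EE[\val(V_n)]$. Moreover, almost
surely,
\[
Y_n:=\PP(W\mid V_0,\ldots,V_n)\ge q_\sigma(V_0\cdots V_n)
\ge\val(V_n)-\tfrac m2.
\]
Since every nonzero value lies in $[m,1]$, it follows that
\[
\val(g)\le\EE[\val(V_n)]\le\PP\bigl(\val(V_n)>0\bigr)
\le\PP\bigl(Y_n\ge\tfrac m2\bigr).
\]
As $0<\frac m2<1$, L\'evy's law shows that the last term tends to $\PP(W)$. Thus
$\pr{\sigma}{\tau}{g}(W)\ge\val(g)$ for all $\tau$ and $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take an $\frac m4$-optimal strategy of Max. Its reset strategy is
$\frac m2$-subgame-perfect by Lemma~\ref{lem:reset}, hence $0$-subgame-perfect
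by Lemma~\ref{lem:round}, and in particular optimal. For Min, exchange the
players and replace $W$ by its complement, which is again a Borel tail winning
condition.\qed

\section*{Conclusion}

The reset strategy is optimal in the original game, with no edge removed, and
one can see this without knowing how often it resets. The finiteness of the
graph matters only through the gap $m$ in Lemma~\ref{lem:round}. With a supremum
in the definition of $e$, the proofs of Lemmas~\ref{lem:stop}
and~\ref{lem:reset} apply unchanged to countable graphs, where they give an
equally short proof that $\epsilon$-subgame-perfect strategies exist for tail
winning conditions.

\end{document}
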